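# The Edit Sensitivity of Randomized Paging

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much one edit of the request sequence can change the expected number of faults of an online paging algorithm with cache size $k$.

Reineke and Salinger [TOCS, 2018] showed that this *sensitivity* is at least $k+1$ for deterministic competitive algorithms, and infinite for the classical $O(\log k)$-competitive randomized ones. They proposed the algorithm LRU-Random, analysed its sensitivity for $k=2$, and conjectured that it is $\Theta(\log^2 k)$ in general. We prove this conjecture. We also show that the competitive ratio of LRU-Random is $\Theta(\log^2 k)$, where the previous upper bound was $k$. Both orders are optimal among rules that evict a page according to a fixed distribution on recency ranks.

We then consider algorithms with the optimal competitive ratio $H_k$, and prove that:

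- some demand-paging algorithm with this ratio has finite sensitivity, polynomial in $k$;
- every algorithm with this ratio has sensitivity at least $2H_k$, which rules out the value $H_k$ that Reineke and Salinger asked about.

## 1 Introduction

Interrupts, preemptions and co-running programs alter the sequence of requests that a cache receives. A guarantee obtained for one sequence is therefore most useful if it survives a few edits. Reineke and Salinger [10] call a paging algorithm *smooth* if one insertion, deletion or substitution changes its expected number of faults by a bounded amount. We call the best such bound the *sensitivity* of the algorithm. Earlier, Reineke and Grund [9] had studied how deterministic policies depend on their initial state.

The deterministic case is well understood. The optimal competitive ratio is $k$ [11], every competitive algorithm has sensitivity at least $k+1$ [10], and LRU attains both bounds.

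Randomization lowers the optimal ratio to the harmonic number $H_k$ [3, 8]. However, Mark [3], Partition [8] and Equitable [1] all have infinite sensitivity, and uniformly random eviction has sensitivity $k+1$ [10]. The algorithms of [10] with much smaller sensitivity are not competitive. To our knowledge, no smooth algorithm with ratio below $k$ was known, and for $k\ge3$ no competitive algorithm with sensitivity below $k+1$ was known.

Reineke and Salinger proposed a candidate. **LRU-Random** evicts the $i$-th least recently used page with probability $1/(iH_k)$. They proved that it is $k$-competitive and that it beats the deterministic sensitivity bound when $k=2$. They conjectured that it does so for general $k$, with sensitivity $\Theta(H_k^2)$. They also asked whether ratio $H_k$ can be combined with sensitivity $H_k$, the value of their lower bound.

### 1.1 Our Results

Throughout, $k\ge2$ and $H=H_k$. We write $\operatorname{sens}(A)$ for the sensitivity of $A$.

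#### 1.1.1 Tight Bounds for LRU-Random

Our main result bounds the sensitivity and the competitive ratio together.

**Theorem 3.1.** *LRU-Random has sensitivity at most $24H^2+8H+33$. On every sequence $\sigma$, its expected number of faults is at most $(6H^2+2H+9)\operatorname{OPT}(\sigma)$.*

By the triangle inequality, $\delta$ edits change the cost by $O(\delta\log^2k)$, whatever the length of the sequence.

The order of growth cannot be improved by changing the eviction probabilities. A *rank rule* evicts the $i$-th least recently used page with probability $\mu(i)$, for an arbitrary fixed distribution $\mu$.

**Proposition 3.3.** *The sensitivity and the competitive ratio of LRU-Random are both at least $\frac{6}{\pi^2}H^2$. For every rank rule, both are $\Omega(\log^2k)$.*

**Remark.** The sensitivity bound in Theorem 3.1 is below $k+1$ for all $k\ge1700$. Our constants do not decide the comparison with $k+1$ for $3\le k<1700$.

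#### 1.1.2 Upper and Lower Bounds at the Optimal Competitive Ratio

Requiring smoothness does not increase the optimal competitive ratio.

**Theorem 4.1.** *There is a demand-paging algorithm $A$ with $A(\sigma)\le H\cdot\operatorname{OPT}(\sigma)+4kH$ for all $\sigma$ and $\operatorname{sens}(A)=O(k^7\log^2k)$.*

The exact combination asked for in [10] is nevertheless impossible.

**Proposition 4.4.** *Every paging algorithm with competitive ratio $H$ has sensitivity at least $2H$.*

### 1.2 Organization of the Paper and Technical Overview

Section 2 fixes the model.

Section 3 treats LRU-Random. Both upper bounds follow from one statement: deleting a page from the cache changes the expected future cost by $O(H^2)$. To prove it, we embed two nearly equal caches in a single run with cache size $k+1$. Each cache is then described by the one page it lacks. This uses the inclusion property of stack algorithms [7] and the idea of a second-class particle [6].

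The new ingredient is an amortized bound on the difference between the distributions of the two missing pages. Whenever the two costs differ, probability is spread harmonically over the cache, and this cancels part of that difference. For the lower bound, we make the cache simulate the blind search process of Dietzfelbinger, Rowe, Wegener and Woelfel [2].

Section 4 treats the optimal ratio. We add rare restarts to a version of Partition [8]. Restarts were used in [4] to obtain high-probability guarantees, at a $(1+\varepsilon)$ loss in the ratio. We avoid this loss by restarting only when Partition has saved part of its budget. When it saves nothing, its cost is determined by a greedy partition of the requests, which is stable under edits.

The proofs of three technical statements are deferred to the appendices.

## 2 Preliminaries

### 2.1 Paging

The cache holds at most $k$ pages and is initially empty. A request to an absent page is a *fault*, and pages are loaded only on faults. The requested page stays in the cache at least until the next request. A *demand-paging* algorithm evicts only on a fault with a full cache, and then evicts exactly one page.

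We write $A(\sigma)$ for the expected number of faults of $A$ on a fixed sequence $\sigma$, and $\operatorname{OPT}(\sigma)$ for the offline minimum. The optimum can be taken to be demand paging. The *competitive ratio* of $A$ is the infimum of the $c$ for which $A(\sigma)-c\operatorname{OPT}(\sigma)$ is bounded above.

### 2.2 Sensitivity

An *edit* inserts, deletes or substitutes one request. Define
$$\operatorname{sens}(A)=\sup\{|A(\sigma)-A(\sigma')| : \sigma,\sigma'\text{ differ by one edit}\}.$$
In the terminology of [10], $\operatorname{sens}(A)\le\beta$ means that $A$ is $(1,\delta\beta)$-smooth.

### 2.3 States and ranks

A *state* is a list of at most $k$ distinct pages, ordered from least to most recently requested. The position of a page in a list is its *rank*. We write $S-p$ for the list $S$ with $p$ deleted.

A rank rule is demand paging, and it moves each requested page to the end of the list. We write $F(S,\tau)$ for the expected number of faults of LRU-Random on $\tau$, starting from the state $S$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

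## 3 Upper and lower bounds for LRU-Random

### 3.1 The upper bound

**Theorem 3.1.** *LRU-Random has sensitivity at most $24H^2+8H+33$. On every sequence $\sigma$, its expected number of faults is at most $(6H^2+2H+9)\operatorname{OPT}(\sigma)$.*

The theorem rests on the following proposition, proved in Appendix A.

**Proposition 3.2.** *Let $\Lambda=6H^2+2H+8$. For every state $S$, page $p\in S$ and sequence $\tau$,*
$$|F(S,\tau)-F(S-p,\tau)|\le\Lambda .$$

*Proof of Theorem 3.1.* Write two sequences that differ by one edit as $\alpha x\tau$ and $\alpha y\tau$, with $|x|,|y|\le1$. Condition on the state $S$ reached after $\alpha$.

Serving $x$ costs some $f_x\in\{0,1\}$ and leads to a random state $S_x$. The lists $S$ and $S_x$ become equal after deleting at most one page from each. Proposition 3.2 therefore gives
$$|F(S,x\tau)-f_x-F(S,\tau)|\le2\Lambda .$$
The same holds for $y$, so the sensitivity is at most $4\Lambda+1$.

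For the second claim, let $O_t$ be the cache of OPT after $t$ requests, ordered by recency. Let $G_t=F(O_t,\sigma_{t+1}\sigma_{t+2}\cdots)$.

- If OPT does not fault at time $t$, then $G_{t-1}=G_t$.
- If it faults without evicting, then $G_{t-1}=1+G_t$.
- If it evicts $q$, then $G_{t-1}\le\Lambda+F(O_{t-1}-q,\sigma_t\sigma_{t+1}\cdots)=\Lambda+1+G_t$.

Summing over $t$ gives $G_0\le(\Lambda+1)\operatorname{OPT}(\sigma)$, and $G_0$ is the cost of LRU-Random on $\sigma$. ∎

### 3.2 The lower bound

**Proposition 3.3.** *The sensitivity and the competitive ratio of LRU-Random are both at least $\frac{6}{\pi^2}H^2$. For every rank rule, both are $\Omega(\log^2k)$.*

Let $\mu$ be a distribution on $\{1,\dots,k\}$. In *blind search*, a token starts at position $n\le k$. Each round draws $j\sim\mu$ and moves the token from its position $v$ to $v-j$ if $j\le v$. Otherwise the token stays. Let $T_n$ be the number of rounds needed to reach $0$. We use the following result.

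**Theorem (Dietzfelbinger et al. [2]).** *Uniformly over all $\mu$, we have $\frac1k\sum_{n=1}^k\mathbb E\,T_n=\Omega(\log^2k)$.*

**Lemma 3.4.** *For every $n\le k$, the sensitivity and the competitive ratio of the rank rule $\mu$ are both at least $\mathbb E\,T_n$.*

*Proof.* We use $k+1$ pages $p_1,\dots,p_k,q$, and call the uncached one the *hole*. Fix $N\ge1$. A *block* is served from the state $(p_1,\dots,p_k)$ and consists of stages $u=0,\dots,n-1$.

The *core* of stage $u$ is $\{p_{u+1},\dots,p_n\}$. The stage first requests $q$ if $u=0$, and $p_u$ otherwise. It then makes $N$ passes, in a fixed order, over all pages outside the core. In particular, the block never requests $p_n$.

At a fault in stage $u$, the whole core is cached and occupies the ranks $1,\dots,n-u$. Suppose that the rule draws $j$.

- If $j\le n-u$, the hole moves to $p_{u+j}$. The next fault is the first request of stage $u+j$, and there is no further fault if $u+j=n$.
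- If $j>n-u$, the hole stays outside the core, so the next pass contains a fault.

The faults thus follow the rounds of blind search, with $n-u$ as the position of the token. The correspondence breaks only if a stage ends with the hole outside its core, and such a stage has at least $N$ faults. Hence the block costs at least $\mathbb E\min(T_n,N)$.

Consider $p_1\cdots p_k$ followed by one block. Deleting the only request to $p_n$ leaves a sequence on $k$ pages, which costs exactly $k$. Letting $N\to\infty$ proves the bound on the sensitivity.

For the ratio, first suppose $\mu(1)=0$. A block with $n=1$ then costs at least $N$ while OPT stays bounded, so the ratio is infinite.

Now suppose $\mu(1)>0$. After the first pass of the last stage, $p_n$ has rank $1$ if it is still cached. So, from any initial state, the block ends with the other $k$ pages cached in pass order with probability at least $1-(1-\mu(1))^{N-1}$. Rename these pages $p_1,\dots,p_k$, rename the old $p_n$ as $q$, and repeat. OPT pays one fault per block, so letting $N\to\infty$ proves the claim. ∎

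*Proof of Proposition 3.3.* The claim for general $\mu$ follows from Lemma 3.4 and the theorem of [2].

For LRU-Random, give position $v$ the potential $H_v$, with $H_0=0$. One round decreases the potential in expectation by $a_v/H$, where
$$a_v=\sum_{j=1}^v\frac{H_v-H_{v-j}}{j}=\sum_{\substack{1\le j,l\le v\\ j+l>v}}\frac1{jl}.$$
Passing from $a_{v-1}$ to $a_v$ adds the pairs with $\max(j,l)=v$, of total weight $2H_{v-1}/v+1/v^2$. It removes the pairs with $j+l=v$, of total weight $2H_{v-1}/v$. Hence $a_v=\sum_{i\le v}i^{-2}<\pi^2/6$.

The potential must fall from $H$ to $0$, so optional stopping gives $\mathbb E\,T_k\ge6H^2/\pi^2$. Lemma 3.4 completes the proof. ∎

## 4 Upper and lower bounds at the optimal competitive ratio

### 4.1 A smooth algorithm with ratio $H_k$

**Theorem 4.1.** *There is a demand-paging algorithm $A$ with $A(\sigma)\le H\cdot\operatorname{OPT}(\sigma)+4kH$ for all $\sigma$ and $\operatorname{sens}(A)=O(k^7\log^2k)$.*

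Let $R$ be the set of the $k$ most recently requested distinct pages, or of all requested pages if there are fewer. A request to a page outside $R$ is a *tick*. In a stretch of requests with at most $k$ distinct pages, each page causes at most one tick. Consequently, a stretch with $k$ ticks contains at least $k$ distinct pages.

The algorithm alternates between two modes and starts in the first.

#### 4.1.1 LRU mode

On a fault with a full cache, evict the least recently used cached page. After the $k$-th tick of the mode, and after each later tick, end the mode with probability $1/k$.

A page requested during the mode stays cached for as long as it belongs to $R$. So the cache equals $R$ when the mode ends. Moreover, at most $k$ faults of the mode occur at requests that are not ticks. The expected number of ticks is at most $2k$, so the mode has expected cost at most $3k$.

#### 4.1.2 Partition mode

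This mode is a version of Partition [8], written with nested sets as in [1, 5]. It maintains sets $Y_0\supseteq Y_1\supseteq\dots\supseteq Y_m$ with $|Y_0|=k+m$. Initially $m=0$ and $Y_0=R$. For each *level* $i\in\{1,\dots,m\}$, put
$$X_i=Y_0\setminus Y_i,\qquad u_i=|X_i|-i+1 .$$

When level $i$ is created, it receives an independent, uniformly random order on $X_i$. Its *hole* $h_i$ is the first page of $X_i\setminus\{h_1,\dots,h_{i-1}\}$ in this order. The cache is $Y_0\setminus\{h_1,\dots,h_m\}$.

A request to $r$ is handled as follows.

1. If $r\notin Y_0$, the request is a *birth*. Add $r$ to all the sets and create a new level with $Y_{m+1}=\{r\}$ and $u_{m+1}=k$. The birth is *simple* if there was no level before it, and *crowded* otherwise.
2. If $r\in Y_0$, add $r$ to all the sets. If some $u_i$ now equals $1$, take the largest such $i$ and discard $Y_0,\dots,Y_{i-1}$. The remaining sets are renumbered from $0$.

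After a crowded birth, the algorithm switches to LRU mode with probability $\gamma=1/(8k^2H)$.

Between requests we have $2\le u_i\le k$. The set $Y_0$ always consists of the $k+m$ most recently requested pages, so every birth is a tick.

We call the random choices that end the modes the *coins*. The modes and the sets $Y_i$ depend only on the requests and the coins, and not on the random orders.

#### 4.1.3 Analysis

The next two lemmas are proved in Appendices B and C.

**Lemma 4.2.** *Partition mode is demand paging. For fixed coins, the following hold.*

1. *A request to $r\in Y_0$ faults with probability $1-\prod_{i:\,r\in X_i}(1-1/u_i)$.*
2. *A period in partition mode with $B$ births, $C$ of them crowded, has expected cost at most $HB-C/(2k)$.*
3. *OPT faults at least $B-k$ times during that period.*

**Lemma 4.3.** *The algorithm has sensitivity $O(k^3/\gamma^2)$.*

*Proof of Theorem 4.1.* Pair each period in LRU mode with the period in partition mode that follows it. By Lemma 4.2, the expected cost of a pair exceeds $H$ times the cost of OPT on it by at most $3k+kH-C/(2k)$, and $3k+kH\le4kH$.

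Let $c$ be the expected total number of crowded births. The expected number of pairs is at most $1+\gamma c$. Therefore
$$A(\sigma)\le H\cdot\operatorname{OPT}(\sigma)+4kH(1+\gamma c)-\frac{c}{2k}=H\cdot\operatorname{OPT}(\sigma)+4kH .$$
The sensitivity bound is Lemma 4.3. ∎

### 4.2 A lower bound

**Proposition 4.4.** *Every paging algorithm with competitive ratio $H$ has sensitivity at least $2H$.*

*Proof.* Consider only nonempty sequences over $k+1$ pages in which consecutive requests differ. Split such a sequence greedily into *phases* with at most $k$ distinct pages.

We use the cost function from the lower bound of [3]. Set $M=0$ on sequences of length one. If exactly $u$ pages are absent from the last phase of $\sigma$, let $M(\sigma p)-M(\sigma)$ be $1/u$ for these pages and $0$ for the others.

Every complete phase after the first contributes exactly $H$ to $M$, and OPT pays at most one fault in it. Thus $M\ge H\cdot\operatorname{OPT}-O(kH)$.

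Let $A$ have ratio $H$, and put $G=A-M$. Over the $k$ possible next requests, the increments of $M$ sum to $1$. The increments of $A$ sum to at least $1$, since one of these pages is uncached. So the average of $G(\sigma p)$ over $p$ is at least $G(\sigma)$.

Fix $\eta>0$ and $\ell=3k$. We claim that some $\sigma$ satisfies $G(\sigma\rho)\le G(\sigma)+\eta$ for all continuations $\rho$ of length at most $\ell$. Otherwise, repeated extension would give arbitrarily long sequences with $G(\sigma)\ge\eta|\sigma|/\ell-O(1)$. Since $\operatorname{OPT}(\sigma)\le|\sigma|$, the ratio of $A$ would then exceed $H$.

For this $\sigma$, the averaging property gives
$$-k^\ell\eta\le G(\sigma\rho)-G(\sigma)\le\eta\qquad\text{whenever }|\rho|\le\ell .$$

Choose $\omega$, of length less than $k$, that fills the last phase of $\sigma$ to $k$ distinct pages. Name these pages $p_1,\dots,p_k$, with $p_k$ requested last, and let $q$ be the remaining page. The continuations
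$$\rho=\omega\,q\,p_1\cdots p_k\,p_1\cdots p_{k-1},\qquad \rho'=\omega\,p_1\cdots p_k\,p_1\cdots p_{k-1}$$
differ by one edit. After $\omega$, the first adds two complete phases and the second adds none. Hence $M(\sigma\rho)-M(\sigma\rho')=2H$, and
$$A(\sigma\rho)-A(\sigma\rho')\ge2H-(k^\ell+1)\eta .$$
Letting $\eta\to0$ finishes the proof. ∎

## 5 Conclusion and Future Work

We have determined the sensitivity and the competitive ratio of LRU-Random up to constant factors, and shown that the optimal ratio is compatible with smoothness.

Two gaps remain. Among all competitive demand-paging algorithms, the best sensitivity lies between the $\Omega(\log k)$ bound of [10] and our $O(\log^2k)$ bound. By Proposition 3.3, a better algorithm cannot be a rank rule. At ratio exactly $H_k$, our upper bound is only polynomial, and we do not know whether polylogarithmic sensitivity is possible there.

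It would also be natural to study the same questions for weighted paging and for the $k$-server problem.

## References

[1] D. Achlioptas, M. Chrobak, J. Noga. Competitive analysis of randomized paging algorithms. *Theoretical Computer Science* 234, 2000.

[2] M. Dietzfelbinger, J. E. Rowe, I. Wegener, P. Woelfel. Tight bounds for blind search on the integers. *STACS*, 241–252, 2008.

[3] A. Fiat, R. Karp, M. Luby, L. McGeoch, D. Sleator, N. Young. Competitive paging algorithms. *Journal of Algorithms* 12, 1991.

[4] D. Komm, R. Královič, R. Královič, T. Mömke. Randomized online computation with high probability guarantees. arXiv:1302.2805, 2013.

[5] E. Koutsoupias, C. Papadimitriou. Beyond competitive analysis. *SIAM Journal on Computing* 30, 2000.

[6] T. Liggett. *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.* Springer, 1999.

[7] R. Mattson, J. Gecsei, D. Slutz, I. Traiger. Evaluation techniques for storage hierarchies. *IBM Systems Journal* 9, 1970.

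[8] L. McGeoch, D. Sleator. A strongly competitive randomized paging algorithm. *Algorithmica* 6, 1991.

[9] J. Reineke, D. Grund. Sensitivity of cache replacement policies. *ACM Transactions on Embedded Computing Systems* 12, 2013.

[10] J. Reineke, A. Salinger. On the smoothness of paging algorithms. *Theory of Computing Systems* 62(2), 366–418, 2018. arXiv:1510.03362.

[11] D. Sleator, R. Tarjan. Amortized efficiency of list update and paging rules. *Communications of the ACM* 28, 1985.

## A Dependence of LRU-Random on its state

We prove Proposition 3.2.

### A.1 Reduction to one missing page

It suffices to show that, for every list $U$ of $k+1$ distinct pages and all $a,b\in U$,
$$|F(U-a,\tau)-F(U-b,\tau)|\le\Lambda. \tag{1}$$

To see this, run the algorithm from $S$ and from $S-p$. The two runs have equal costs, and their states keep this form, until one of two events occurs.

- The page $p$ is requested. The costs differ by $1$, and the states become equal.
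- A page $r\notin S$ is requested while $|S|=k$. Both runs fault. Their new states are $U-c$ and $U-p$, where $U$ is $S$ followed by $r$, and $c$ is the page evicted by the first run. Now (1) applies.

### A.2 The coupling

Let $U$ evolve as LRU-Random with cache size $k+1$. We maintain a *hole* $a\in U$ such that $U-a$ evolves as LRU-Random with cache size $k$.

Each request causes one *step*. A step deletes the entry of some rank $j$ from $U$, leaving a list $W$ of $k$ pages, and then appends the requested page. The deleted entry is the requested page if that page is in $U$, and the evicted page otherwise.

If the deleted entry is not the hole, the hole stays on its page. Otherwise it moves to rank $i$ of $W$ with probability
$$K(i)=\frac{\theta}{iH}+\varepsilon\,[i\ge j]\,\frac{j}{i(i+1)},\qquad
(\theta,\varepsilon)=\begin{cases}(1,0)&\text{if the request is in }U,\\[1mm] \left(\frac j{k+1},1\right)&\text{otherwise.}\end{cases}$$
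In both cases $\sum_{i=1}^kK(i)=1$.

**Lemma A.1.** *The list $U-a$ evolves as LRU-Random with cache size $k$.*

*Proof.* This is immediate for requests in $U$. For a request outside $U$, let the hole have rank $j$, and write $H'=H+\frac1{k+1}$. Consider the page of rank $i$ in $U-a$.

If $i<j$, this page has rank $i$ in $U$. It leaves the smaller cache with probability
$$\frac1{iH'}+\frac1{jH'}\cdot\frac{j}{(k+1)iH}=\frac1{iH}.$$
If $i\ge j$, it has rank $i+1$ in $U$, and the probability is
$$\frac1{(i+1)H'}+\frac1{jH'}\left(\frac{j}{(k+1)iH}+\frac j{i(i+1)}\right)=\frac1{iH}.\qquad ∎$$

The evolution of $U$ does not depend on the hole, so we may condition on its whole trajectory. The distribution of the rank of the hole then evolves linearly. A step maps a vector $y\in\mathbb R^{k+1}$ to $y'$, where $y'(k+1)=0$ and
$$y'(i)=y(i+[i\ge j])+y(j)K(i)\qquad(1\le i\le k). \tag{2}$$
This map preserves nonnegativity and the sum of the coordinates. Define the *flow* of $y$ in the step to be $\varphi=\theta\,|y(j)|$.

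Let $x$ and $x'$ be the distributions started from the holes $a$ and $b$. A request outside $U$ is a fault in both runs. For a request of rank $j$ in $U$, the fault probabilities are $x(j)$ and $x'(j)$, and $\theta=1$. So the left side of (1) is at most the expected total flow of $d=x-x'$.

We will bound this total flow by $\Lambda$ for *every* sequence of steps.

### A.3 Three properties of the flow

Call the $k+1$ entries of the starting list *initial*. A page that is deleted and appended again counts as a new entry. Let $T$ be the step that deletes the last initial entry, or $T=\infty$ if there is none.

**Lemma A.2.** *The total flow of a probability vector in the steps up to and including $T$ is at most $H^2+1$.*

*Proof.* Let $\varphi_s$ be the flow in step $s$, and let $n_s\le k$ be the number of initial entries left after it. These entries occupy the ranks $1,\dots,n_s$. By (2), each of them receives mass at least $\varphi_s/(n_sH)$ in that step. An entry loses mass only when it is deleted.

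Fix $n\in\{1,\dots,k\}$. After the last step with $n_s\ge n$, at least $n$ initial entries remain, and their total mass is at most $1$. Therefore
$$\sum_{s:\,n_s\ge n}\frac{\varphi_s}{n_s}\le\frac Hn .$$
Summing over $n$ gives $\sum_{s<T}\varphi_s\le H^2$. Step $T$ contributes at most $1$. ∎

Call a vector $y$ *$Z$-bounded* if $|y(i)|\le Z/(iH)$ for all $i$.

**Lemma A.3.** *A step with flow $\varphi$ maps a nonnegative $Z$-bounded vector to a $(Z+\varphi)$-bounded vector. It maps a unit mass on the deleted entry to an $(H+\varphi)$-bounded vector.*

*Proof.* The first term of $K$ contributes exactly $\varphi/(iH)$ to $y'(i)$. For $i<j$, the remaining contribution is $y(i)\le Z/(iH)$. For $i\ge j$, it is at most
$$\frac{Z}{(i+1)H}+\frac{Z}{jH}\cdot\frac j{i(i+1)}=\frac Z{iH}.$$
For the unit mass, use $j/(i(i+1))\le1/i$ when $i\ge j$. ∎

The last property says that flow forces cancellation.

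**Lemma A.4.** *Let $d$ be $Z$-bounded with coordinate sum zero, and consider a step in which its flow is $\varphi\le Z$. Then $d'$ is $(Z+\varphi)$-bounded, and*
$$(Z+\varphi)\,\|d'\|_1\le Z\,\|d\|_1 .$$

*Proof.* By symmetry, assume $d(j)\ge0$. Let $P$ and $N$ be the images under (2) of the positive and negative parts of $d$. Then $P,N\ge0$ and $d'=P-N$.

By Lemma A.3, $P$ is $(Z+\varphi)$-bounded and $N$ is $Z$-bounded. This proves the first claim. Moreover, for $i\le k$,
$$P(i)\ge\frac{\varphi}{iH}\ge\frac\varphi Z\,N(i).$$
So the negative part of $d'$ is at most $(1-\varphi/Z)N$.

A vector with sum zero has half of its norm in its negative part. Hence $\|d'\|_1\le(1-\varphi/Z)\|d\|_1$, and $1-\varphi/Z\le Z/(Z+\varphi)$. ∎

### A.4 Proof of Proposition 3.2

Fix a length $L$. Let $D\le L$ be the largest total flow of a difference of two unit masses, over all sequences of at most $L$ steps.

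A vector $d$ with sum zero is $\|d\|_1/2$ times a convex combination of such differences. Total flow is convex and positively homogeneous in the starting vector. So the total flow of $d$ over at most $L$ steps is at most $D\|d\|_1/2$.

Now start from $d=x-x'$, where $x$ and $x'$ are unit masses. Split the steps into three parts, of which the later ones may be empty.

**Up to step $T$.** The flow of $d$ is at most the sum of the flows of $x$ and $x'$. By Lemma A.2, this is at most $2(H^2+1)$.

After step $T$, the entries carrying the two original unit masses have been deleted. By Lemmas A.2 and A.3 and linearity, both $x$ and $x'$ are then $Z_0$-bounded, where $Z_0=H^2+H+1$. Since they are nonnegative, $d$ is $Z_0$-bounded too.

**Until the further flow of $d$ first reaches $Z_0$.** Each step has flow at most $1$, so this part contributes at most $Z_0+1$, and Lemma A.4 applies to each of its steps. By its end, the bound $Z$ has grown to at least $2Z_0$, while $Z\|d\|_1$ has not increased. Initially $\|d\|_1\le2$, so now $\|d\|_1\le1$.

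**The remaining steps.** These contribute at most $D/2$.

Altogether,
$$D\le2(H^2+1)+(H^2+H+2)+D/2,$$
so $D\le6H^2+2H+8=\Lambda$. This bound does not depend on $L$, which proves (1) and the proposition. ∎

## B Properties of partition mode

We prove Lemma 4.2.

**Demand paging.** At a birth, the old holes are unchanged and the new hole is a cached page.

Now let $r\in Y_0$. The request removes $r$ from every $X_i$. Since $u_i\ge2$ beforehand, all holes remain defined. If $r$ is not a hole, no hole changes.

If $r=h_j$, we claim that for each $i\ge j$ the set $\{h_1,\dots,h_i\}$ loses $r$ and gains exactly one page. This is clear for $i=j$. Inductively, level $i+1$ keeps its hole unless that hole is the page just gained, in which case it takes its next available page. Taking $i=m$ shows that exactly one cached page is evicted.

Finally, if $u_i=1$, then $X_i=\{h_1,\dots,h_i\}$. Discarding the first $i$ levels therefore changes neither the cache nor the holes and values $u_j$ of the later levels.

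**Item 1.** For fixed coins, the sets are deterministic and the orders are independent and uniform. Given $h_1,\dots,h_{i-1}$, the hole $h_i$ is uniform on $u_i$ pages. The formula follows.

**Item 2.** Use the potential
$$\Phi=\sum_{i=1}^m(H_{u_i}-1)-\frac{\max(m-1,0)}{2k}.$$
It is initially zero. It is always nonnegative, because each summand is at least $1/2$.

A birth costs $1$. It increases $\Phi$ by $H-1$ if it is simple, and by $H-1-1/(2k)$ if it is crowded. It remains to show that any other request has expected cost at most the decrease of $\Phi$.

Before any level is discarded, a request to $r$ decreases the sum in $\Phi$ by $\sum_{i:\,r\in X_i}1/u_i$. Its expected cost is
$$\sum_{i:\,r\in X_i}\frac1{u_i}\prod_{l<i:\,r\in X_l}\left(1-\frac1{u_l}\right), \tag{3}$$
which is no larger, term by term.

The last term of $\Phi$ then rises by $1/(2k)$ for each discarded level $j<m$. We pay for this in one of two ways.

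- If $u_j\ge2$ after the request, discarding level $j$ removes a summand of at least $1/2$.
- Otherwise, before the request we had $u_j=2$ and $r\in X_j\subseteq X_{j+1}$. The term $i=j+1$ of (3) is then at most $1/(2u_{j+1})$, which saves at least $1/(2k)$.

Different levels use different savings, so item 2 follows.

**Item 3.** Let $O$ be the cache of OPT, and define
$$\Psi=\max_{0\le i\le m}\bigl(|Y_i\setminus O|-(m-i)\bigr).$$
Initially $\Psi\le k$. The term $i=0$ is always nonnegative, because $|Y_0|=k+m$.

Let OPT serve each request first. A fault of OPT raises $\Psi$ by at most $1$. Adding the requested page, which is now in $O$, to the sets changes no $|Y_i\setminus O|$.

At a birth, every old term falls by $1$ and the new term is $0$. Since the term $i=0$ stays nonnegative, $\Psi$ falls by $1$. Discarding levels only removes terms from the maximum. Hence $B$ is at most $k$ plus the number of faults of OPT. ∎

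## C Merging two runs

We prove Lemma 4.3, starting with three observations.

**(a)** *At most $k$ faults occur strictly between consecutive ticks.* In this interval $R$ is fixed, there is no birth, and the mode does not change. A requested page is therefore not evicted again before the next tick.

**(b)** *In partition mode, any $k+1$ consecutive ticks include a birth.* After $k$ ticks without a birth, a surviving last level would have $|Y_m|\ge k$. This contradicts $u_m=k+1-|Y_m|\ge2$. So $m=0$ and $Y_0=R$, and the next tick is a birth.

**(c)** Let $g(t)$ be the first time at which the requests from time $t$ onwards include $k+1$ distinct pages. *If two consecutive births of a period in partition mode are simple and the first is at $t$, then the second is at $g(t)$. The expected cost on $[t,g(t))$ is exactly $H$.* Indeed, the only level has $u_1=k,k-1,\dots,2$ in turn, so Lemma 4.2 gives the cost $1+\frac1k+\dots+\frac12$.

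Run the algorithm independently on $\alpha x\tau$ and $\alpha y\tau$, with $|x|,|y|\le1$. The expected costs on $\alpha$ agree. Until $\tau$ has shown $k$ distinct pages, each run sees $O(k)$ ticks and, by (a), pays $O(k^2)$. From then on, the runs have the same ordered set $R$ and the same ticks.

Say that the runs *merge* at a tick that is a simple birth for both. Just before such a tick their states are equal, so their expected future costs agree. It remains to bound the difference accumulated before the first merge. We measure the cost of each request by its fault probability given the coins.

A tick is a *trigger* if one of the runs is in LRU mode when it arrives, or has a crowded birth at it. Divide the time before the merge into alternating parts:

- a *quiet stretch*, which lasts until just before the next trigger;
- an *attempt*, which consists of that trigger and everything up to the $5k$-th tick after it.

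The last part may be cut short by the merge or by the end of the input.

**Cost of each part.** By (a), an attempt costs each run $O(k^2)$.

In a quiet stretch, all births are simple. By (a), (b) and (c), the cost of each run is $H$ times its number of births, up to an error $O(k^2)$. Once both runs have had a birth, their birth times are orbits of the nondecreasing map $g$, so they interleave. By (b), the two numbers of births differ by $O(k)$. Hence a quiet stretch also contributes $O(k^2)$ to the difference.

**Probability of merging.** Condition on the coins tossed before a trigger, and suppose that at least $5k$ further ticks exist. Number the trigger $0$, and assume that the first run causes it.

With probability at least $\gamma$, the first run is in LRU mode after tick $0$. Given this, for each $s\in[k+1,5k]$, that mode ends exactly after tick $s-1$ with probability at least
$$\frac1k\left(1-\frac1k\right)^{5k}\ge\frac{4^{-5}}k .$$
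In that case, tick $s$ is a simple birth for the first run.

We claim that the second run has a simple birth in $[k+1,5k]$ with probability at least $\gamma/2$. If it is in partition mode after tick $k$, then by (b) it has a birth by tick $2k+1$. Either this birth is simple and we are done, or it starts LRU mode with probability $\gamma$.

We may therefore assume, at the price of a factor $\gamma$, that the second run is in LRU mode after some tick in $[k,2k+1]$. This mode ends by tick $4k$ with probability at least $1-(1-1/k)^k\ge1/2$. The next tick is then a simple birth, which proves the claim.

The runs are independent, so the attempt produces a merge with probability at least
$$\kappa=\frac{\gamma^2}{2\cdot4^5\,k}.$$
The expected number of attempts before the merge or the end of the input is thus at most $1+1/\kappa$. The expected costs of the two runs differ by $O(k^2/\kappa)=O(k^3/\gamma^2)$. ∎
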